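# A Volume-Preserving Multibaker Chain for Arbitrary Thermodynamic Cross-Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a chain of coupled baker maps whose macroscopic limit is the nonlinear transport theory of any prescribed material. The number of conserved quantities, the concave entropy function, and the state- and position-dependent Onsager matrix are arbitrary, provided the entropy production is positive definite. The map is deterministic, local and volume preserving. It has no source terms and no bulk thermostat, and it is time reversible when the Onsager matrix is symmetric. For $N$ cells holding of order $M$ quanta each, we prove that the densities, the currents, the entropy, the entropy current and the local entropy production approach their thermodynamic values along every smooth solution. The error is $O(N^{-1}+M^{-1/2})$, with no relation required between $N$ and $M$. For driving below a size-independent threshold, long-time averages reach the thermodynamic steady state from any initial macrostate. Thermoelectric transport with Joule heating and arbitrary thermal diffusion is a special case. Phase-space contraction is therefore not needed for a consistent entropy balance.

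## I. Introduction

Multibaker maps are among the few deterministic systems in which both transport and entropy production can be calculated [2,3]. A demanding test for such models is coupled transport, where two independent forces act and the transport equations must hold together with the local entropy balance.

Mátyás, Tél and Vollmer [1] passed this test with a multibaker map carrying a second, temperature-like field. Their agreement with thermodynamics has several restrictions. The temperature field needs a source term, which is adjusted to reproduce Joule heating. The transition probabilities depend on ensemble-averaged fields. The material is an ideal gas obeying the Wiedemann–Franz law, and its thermal diffusion coefficient is forced to vanish. The limit is taken by formal expansion. Finally, the map must contract phase space locally. The authors left open whether this dissipation could be avoided by varying the size of the cells.

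Later versions treated junctions of two materials and, with an area-preserving map, viscous heating, but they retained the heat source [4]. Tasaki and Gaspard [5] used energy-dependent cell sizes to obtain an area-preserving map for independent particles, with Fourier's law in the linear regime. Whether models without interactions can describe local equilibrium has been debated [6].

Rigorous results address parts of the problem. Canestrari, Liverani and Olla [7] derived the linear heat equation for the mean energy of a harmonic chain under deterministic chaotic forcing. For stochastic dynamics, Nahum [8] realized every positive continuous diffusivity for *one* conserved density. Lattice models with many particles per site yield a two-species cross-diffusion system [9] and the porous medium equation [10], provided the occupation numbers grow at least quadratically with the length of the lattice. A diffusion matrix that is non-symmetric in its spatial indices was obtained for one conserved density in [11]. We know of no earlier construction, deterministic or stochastic, that is proved to realize an arbitrary equation of state together with an arbitrary Onsager matrix.

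This paper gives such a construction and proves the full local entropy balance for it. The restrictions of [1] listed above are all removed. The price is that the map acts on the phase space of the whole chain. Some many-body ingredient is unavoidable, because a fixed one-particle map propagates densities linearly.

Several ideas are borrowed. State-dependent cell volumes come from [5], and the definition of entropy production from [1,3]. The proof is a quantitative, discrete-time form of Yau's relative entropy method [12]. It also uses the gradient identity of zero-range processes and a telescoping argument from the theory of lattice gases [13]. Convergence of the total entropy in stochastic hydrodynamic limits was studied in [14]. The transition probabilities combine the cycle representation of Markov chains [15] with a matrix decomposition of Motzkin and Wasow [16]. All estimates that we need are proved below.

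Section II sets out the thermodynamic equations. The map is defined in Sect. III and its entropies in Sect. IV. Section V states and proves the macroscopic limit. Thermoelectricity is treated in Sect. VI and steady states in Sect. VII, and Sect. VIII discusses the results. Three appendices contain the details of the construction and the estimates.

## II. Non-Equilibrium Thermodynamics

### A. Forces and currents

Let $u\in\mathbb R^d$ be the densities of $d$ conserved quantities at position $x\in[0,1]$, and set $k_B=1$. The *operating range* is a compact set $\mathcal U\subset(0,\infty)^d\times[0,1]$ whose sections $\mathcal U_x$ are non-empty and convex. A *material* consists of an entropy density $s(u,x)$ and a real $d\times d$ matrix $L(u,x)$. Both are smooth in a neighbourhood of $\mathcal U$, and on $\mathcal U$ they satisfy

- **(H1)** $\partial_u^2s$ is negative definite (thermodynamic stability);
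- **(H2)** $L+L^{\mathsf T}$ is positive definite (strict second law).

The dependence on $x$ allows for external potentials and inhomogeneous media. With the intensive variables $y=\partial_us$, the transport equations are [17]

$$
\partial_tu=-\partial_xj,\qquad j=L\,\partial_xy. \tag{1}
$$

They imply the entropy balance

$$
\partial_ts=\sigma-\partial_xj^{(s)},\qquad \sigma=\partial_xy\cdot j,\qquad j^{(s)}=y\cdot j. \tag{2}
$$

Reservoirs impose constant values $y=y_L$ at $x=0$ and $y=y_R$ at $x=1$. We call a solution *regular* if it is smooth on $[0,1]\times[0,t_*]$ and, for some $\delta>0$, the ball of radius $\delta$ around $u(x,t)$ always lies in $\mathcal U_x$.

### B. Thermoelectric coefficients

For particles of charge $e$, take $u=(n,u_2)$, where $u_2$ is the energy density including the potential energy $e\phi(x)n$. Then $y=(-\mu/T,1/T)$, with $\mu$ the electrochemical potential. The phenomenological laws are

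$$
j_1=-\frac{\sigma_{el}}{e^2}\left(\partial_x\mu+e\alpha\,\partial_xT\right),\qquad j_2=(\mu+e\Pi)\,j_1-\lambda\,\partial_xT. \tag{3}
$$

Here $\sigma_{el}$ and $\lambda$ are the electric and heat conductivities, and $\alpha$ and $\Pi$ are the Seebeck and Peltier coefficients. Since $\partial_xT=-T^2\partial_xy_2$ and $\partial_x\mu=-T(\partial_xy_1+\mu\,\partial_xy_2)$, these laws have the form (1) with

$$
L=\frac{\sigma_{el}T}{e^2}\begin{pmatrix}1\\ \mu+e\Pi\end{pmatrix}\begin{pmatrix}1&\mu+e\alpha T\end{pmatrix}+\begin{pmatrix}0&0\\0&\lambda T^2\end{pmatrix}. \tag{4}
$$

This matrix is symmetric exactly when $\Pi=\alpha T$. Condition (H2) reads

$$
\sigma_{el}>0,\qquad \sigma_{el}\,(\Pi-\alpha T)^2<4\lambda T. \tag{5}
$$

## III. The Multibaker Map

### A. Phase space

Fix integers $N\ge2$ and $M\ge4$. Put $a=1/N$ and $x_m=am$. The cells $m=1,\dots,N-1$ form the bulk. Cell $m$ carries a vector of charges $Q_m\in\mathbb N_0^d$, and its density is $U_m=Q_m/M$.

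Fluctuations can leave the operating range, so the entropy has to be continued beyond it. Appendix A constructs a function $\hat s(u,x)$ on the orthant $u\in[0,\infty)^d$ with these properties:

1. $\hat s=s$ on $\mathcal U$.
2. $\hat s$ is concave in $u$, with uniformly bounded $u$-derivatives of orders one to three.
3. On the face $u_i=0$, the derivative $\partial_{u_i}\hat s$ exceeds $\max_{\mathcal U}y_i$.

Adding a fixed affine function of $u$ to the entropy changes neither $j$ nor $\sigma$. We use this freedom to make $\hat s\ge1$.

A bulk cell with charge $Q_m$ has $W_m(Q_m)$ internal states. The cells $0$ and $N$ are reservoirs. They have counters $Q_0,Q_N\in\mathbb Z^d$ and a linear entropy:

$$
W_m(Q_m)=\left\lceil e^{M\hat s(Q_m/M,\,x_m)}\right\rceil,\qquad W_0=e^{y_L\cdot Q_0},\qquad W_N=e^{y_R\cdot Q_N}. \tag{6}
$$

Bond $m=0,\dots,N-1$ joins the cells $m$ and $m+1$. It carries a canonical pair $(q_m,p_m)\in[0,1)\times[0,b_m)$. The heights are $b_0=W_0$, $b_{N-1}=W_N$, and $b_m=1$ otherwise.

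A phase-space point specifies all charges, internal states and pairs $(q_m,p_m)$. The volume belonging to given charges is $\prod_{m=0}^NW_m$. A *macrostate* $Q$ is the list of bulk charges.

### B. Loops and transition probabilities

Consider bond $m$. Let $Q^v$ be the state obtained by moving the charge $v\in\mathbb Z^d$ from cell $m$ to cell $m+1$. A state is *admissible* if no bulk charge is negative. Put $\pi_m(Q)=W_m(Q_m)W_{m+1}(Q_{m+1})$ for admissible states and $\pi_m=0$ otherwise.

A *loop* $\omega$ is a closed path $0=v_0,v_1,\dots,v_{\ell_\omega}=0$ in $\mathbb Z^d$ with non-zero steps $z_k=v_{k+1}-v_k$. We assign to it the matrix

$$
\Lambda_\omega=-\sum_kz_k\,v_k^{\mathsf T}. \tag{7}
$$

The two-step loop $(0,z,0)$ has $\Lambda=zz^{\mathsf T}$. Loops that enclose area also have an antisymmetric part.

**Lemma 1.** *There are finitely many loops and bounded Lipschitz functions $\kappa_\omega(u,x)\ge0$ on $\mathbb R^d\times[0,1]$ such that*

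$$
L=\sum_\omega\kappa_\omega\Lambda_\omega\quad\text{on }\mathcal U. \tag{8}
$$

*The loops $(0,\mathbf e_i,0)$, with $\mathbf e_i$ the unit vectors, are among them and have a constant weight $\kappa_0>0$. If $L$ is symmetric, only two-step loops are needed.*

The proof is in Appendix A. A constant factor in $L$ only changes the unit of time. We choose that unit so that $\sum_\omega\ell_\omega\sup\kappa_\omega\le1/2$.

For an admissible state $R$, let $\kappa_\omega(R)$ be the value of $\kappa_\omega$ at the density and position of the bulk cell $\max(m,1)$. Around each loop based at $R$ we send a constant flow of volume. For $Q'\ne Q$, define

$$
\pi_m(Q)\,P_m(Q,Q')=\sum_{\substack{\omega,R,k:\\R^{v_k}=Q,\;R^{v_{k+1}}=Q'}}\kappa_\omega(R)\,\min_l\pi_m(R^{v_l}). \tag{9}
$$

The remaining probability is assigned to $P_m(Q,Q)$, which is then at least $1/2$. A loop leaves each state as often as it enters it, so $\pi_mP_m=\pi_m$. The probabilities involve only ratios of $\pi_m$ and therefore do not depend on the reservoir counters.

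### C. Gates and time reversal

The *gate* $B_m$ is a baker map in the plane $(q_m,p_m)$. There is one rectangle for each state of the two adjacent cells. It is cut into columns whose widths are the transition probabilities. Each column is stretched along $q_m$, squeezed along $p_m$, and placed as a horizontal strip in the rectangle of the new state.

Because $\pi_mP_m=\pi_m$, the strips fill the rectangles exactly with no change of area. Thus $B_m$ is a bijection that preserves $\sum_kdq_k\wedge dp_k$ on each of its pieces and conserves all $d$ charges. The explicit formula is in Appendix A.

One time step applies the even gates and then the odd ones:

$$
B=B_{\rm odd}\circ B_{\rm even}.
$$

Gates of equal parity commute. For bookkeeping we apply them from left to right. The map is autonomous, and it refers neither to an ensemble nor to a solution of (1).

Let $\Theta$ be the involution $(q_m,p_m)\mapsto(p_m/b_m,\,b_mq_m)$, applied on all bonds. Appendix A shows that $\Theta B_m^{-1}\Theta$ is the gate obtained by reversing all loops. For symmetric $L$ this gives $\Theta B_m\Theta=B_m^{-1}$. In that case $I=\Theta B_{\rm even}$ is an involution with $IBI=B^{-1}$, so $B$ is time reversible.

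We consider ensembles that start with zero counters, with finite mean charges, and with a phase-space density that is constant on each macrostate. A density that does not depend on the $q$'s keeps this property under every gate. Each column therefore always receives a share of the probability equal to its width. It follows that the probabilities $\varrho(Q)$ of the macrostates obey

$$
\varrho'=\varrho P_m \tag{10}
$$

exactly. Primes denote quantities just after the gate. The ensemble is never randomized again.

## IV. Entropies and their Time Evolution

### A. Gibbs entropy and coarse-grained entropy

The Gibbs entropy $S^{(G)}$ is constant because $B$ preserves volume. The coarse-grained entropy of the bulk and the reservoirs is

$$
S=-\sum_Q\varrho(Q)\ln\frac{\varrho(Q)}{\prod_{m=1}^{N-1}W_m(Q_m)}+y_L\cdot\langle Q_0\rangle+y_R\cdot\langle Q_N\rangle. \tag{11}
$$

The local quantities are defined as follows.

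- $\Delta_iS_m$ is the increase of $S-S^{(G)}$ caused by gate $m$. This is the irreversible entropy production in the sense of [1,3].
- $J_m$ is the mean charge that gate $m$ delivers to cell $m+1$.
- $J^{(s)}_m$ is the mean increase of $\ln W_{m+1}$ caused by gate $m$.
- $S_m=-\sum\varrho_m\ln(\varrho_m/W_m)$ is the entropy of cell $m$, where $\varrho_m$ is the distribution of $Q_m$.

None of these definitions refers to Eqs. (1) and (2).

### B. Entropy relative to local equilibrium

Take any vectors $y_1,\dots,y_{N-1}$. Set $y_0=y_L$, $y_N=y_R$ and $X_m=y_{m+1}-y_m$. Consider the weight $\nu(Q)\propto\prod_{m=1}^{N-1}W_m(Q_m)e^{-y_m\cdot Q_m}$.

On every bond, including the two at the boundary,

$$
\frac{\nu(R^v)}{\nu(R)}=e^{-X_m\cdot v}\,\frac{\pi_m(R^v)}{\pi_m(R)}.
$$

Under $\nu$, step $k$ of the loop $\omega$ based at $R$ therefore carries the flow

$$
\nu(R)\,\tilde\kappa_\omega(R)\,e^{-X_m\cdot v_k},\qquad \tilde\kappa_\omega(R)=\kappa_\omega(R)\min_l\frac{\pi_m(R^{v_l})}{\pi_m(R)}. \tag{12}
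$$

The relative entropy $H=\sum\varrho\ln(\varrho/\nu)$ equals $-S+\sum_{m=0}^Ny_m\cdot\langle Q_m\rangle$ up to a constant. Its change under gate $m$ is thus

$$
\Delta H_m=X_m\cdot J_m-\Delta_iS_m. \tag{13}
$$

Write $f=\varrho/\nu$ and $g=\varrho'/\nu$. By (10),

$$
\Delta H_m=\sum_{Q,Q'}\nu(Q)P_m(Q,Q')\,f(Q)\ln\frac{g(Q')}{f(Q)}.
$$

We use $f\ln(g/f)\le g-f-(\sqrt g-\sqrt f)^2$ and $\sum\nu f=\sum\nu g=1$. The result is

$$
\Delta H_m\le F_m-\mathcal D_m, \tag{14}
$$

where

$$
\begin{aligned}
F_m&=\sum_{Q,Q'}\nu(Q)P_m(Q,Q')\,[g(Q')-g(Q)],\\
\mathcal D_m&=\sum_{Q,Q'}\nu(Q)P_m(Q,Q')\left[\sqrt{g(Q')}-\sqrt{f(Q)}\right]^2.
\end{aligned} \tag{15}
$$

If the $y$'s are chosen with $X_m=0$, the flow (12) is constant around each loop and $F_m=0$. Equations (13) and (14) then give $\Delta_iS_m\ge0$. This holds for every gate, at every time, and for all $N$ and $M$.

## V. The Macroscopic Limit

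### A. Definition and statement

One step lasts a time $\tau=a^2/M$, and a charge $Q_m$ represents the macroscopic amount $aQ_m/M$. The macroscopic current is then $J_m/a$, and the entropy production per unit length and time is $\Delta_iS_m/a^2$.

Fix a regular solution. Write $u_m,y_m,j_m$ for its values at $(x_m,t)$, and put $\psi_m=s(u_m,x_m)-y_m\cdot u_m$. From now on the reference weight is

$$
\nu=\prod_{m=1}^{N-1}\nu_m,\qquad \nu_m(Q_m)=M^{-d/2}\,W_m(Q_m)\,e^{-y_m\cdot Q_m-M\psi_m}. \tag{16}
$$

It is kept fixed during a step and updated afterwards. Put $h(t)=aH(t)/M$. For a quantity defined on bonds and time steps, let

$$
\|A\|_p^p=\sum_{t+\tau\le t_*}\tau\sum_ma\,|A_m(t)|^p.
$$

**Theorem 1.** *Take any material, any regular solution, and any constant $K$. Suppose that $N^{-1}+M^{-1/2}\le\varepsilon\le1$ and $h(0)\le K\varepsilon^2$. Then*

$$
\sup_{t\le t_*}\;a\sum_{m=1}^{N-1}\Big(\big\langle|U_m-u_m|\big\rangle+\big|S_m/M-s(u_m,x_m)\big|\Big)\le C\varepsilon, \tag{17a}
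$$

$$
\|J/a-j\|_2+\|J^{(s)}/a-j^{(s)}\|_2\le C\varepsilon, \tag{17b}
$$

$$
\|\Delta_iS/a^2-\sigma\|_1\le C\varepsilon. \tag{17c}
$$

*The constant $C$ depends only on the material, the solution and $K$.*

The local equilibrium ensemble, which is $\nu$ normalized at $t=0$, satisfies the hypothesis with $\varepsilon=N^{-1}+M^{-1/2}$. The single macrostate $Q_m=\lfloor Mu_m\rfloor$ satisfies it with $\varepsilon$ of order $N^{-1}+(\ln M/M)^{1/2}$. Both facts follow from Eq. (B3) below and the bounds after it.

In what follows, the constants $C$ and $c>0$ and those implied by $O(\cdot)$ never depend on $N$, $M$ or $\varepsilon$.

### B. Action of a single gate

We measure deviations from the solution by

$$
\begin{aligned}
\vartheta_m&=\min\left(|U_m-u_m|,\,|U_m-u_m|^2\right),\\
\eta_m&=\varepsilon+\min(1,|U_m-u_m|)+\min(1,|U_{m+1}-u_{m+1}|).
\end{aligned} \tag{18}
$$

Terms that refer to a reservoir are omitted. Let $r_m^2=\langle\eta_m^2\rangle$ at the start of the step. Densities change by $O(1/M)$ per step, so $\langle\eta_m^2\rangle\le Cr_m^2$ at every stage of the step. Also,

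$$
r_m^2\le C\left(\varepsilon^2+\langle\vartheta_m\rangle+\langle\vartheta_{m+1}\rangle\right).
$$

Define the vector $\xi_m$ by

$$
\xi_{m,i}=\frac{\nu_m(Q_m-\mathbf e_i)}{\nu_m(Q_m)}-1,\qquad \xi_0=\xi_N=0,
$$

where $\nu_m=0$ outside the orthant. Let $H_m=\sum\varrho_m\ln(\varrho_m/\nu_m)$. Appendix B proves the static estimates

$$
H_m\ge cM\langle\vartheta_m\rangle-C,\qquad \sum_mH_m\le H, \tag{19}
$$

$$
\xi_m=-\partial_u^2s(u_m,x_m)\,(U_m-u_m)+O(\vartheta_m+1/M),\qquad |\xi_m|\le C\min(\eta_{m-1},\eta_m). \tag{20}
$$

It also proves the following dynamical estimates, in which $G=\sup(|\partial_xy|+|\partial_x^2y|)$.

**Lemma 2.** *For every gate, every ensemble, and every bounded function $A$ of the macrostate,*

$$
\Delta H_m\le a\,j_m\cdot\langle\xi_{m+1}-\xi_m\rangle'-\mathcal D_m+CGa\,r_m\sqrt{\mathcal D_m}, \tag{21a}
$$

$$
|\langle\xi_{m+1}-\xi_m\rangle'|\le C\sqrt{\mathcal D_m}, \tag{21b}
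$$

$$
|J_m-aj_m|+|J_m^{(s)}-a\,y_m\cdot j_m|\le C\left(ar_m+\sqrt{\mathcal D_m}\right), \tag{21c}
$$

$$
|\langle A\rangle'-\langle A\rangle|\le C\sqrt{\mathcal D_m}\,\left(\langle A^2\rangle+\langle A^2\rangle'\right)^{1/2}. \tag{21d}
$$

The main point is (21a). Its leading term is the prescribed current multiplied by a discrete gradient, although the microscopic current is not a gradient. The remainder contains a factor $\sqrt{\mathcal D_m}$ and can be absorbed by the dissipation. This is why no relation between $M$ and $N$ is needed.

### C. Densities and entropy density

The average of $\xi_m$ is changed only by the gates $m-1$ and $m$. By (20) and (21d), gate $k$ changes it by $O(r_k\sqrt{\mathcal D_k})$. We can therefore refer all averages in (21a) to the start of the step. Summing over $m$ and using $|j|\le CG$ and Young's inequality, we obtain

$$
\sum_m\Delta H_m\le a\sum_mj_m\cdot\langle\xi_{m+1}-\xi_m\rangle-\frac12\sum_m\mathcal D_m+CG^2a^2\sum_mr_m^2. \tag{22}
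$$

Now sum the first term by parts. There are no boundary terms, since $\xi_0=\xi_N=0$. Equation (1) gives $j_{m-1}-j_m=a\,\partial_tu_m+O(a^2)$. With (20) and $\partial_ty=\partial_u^2s\,\partial_tu$, the first term becomes

$$
-a^2\sum_m\partial_ty_m\cdot\langle U_m-u_m\rangle+O\Big(a^2\sum_m\big(\langle\vartheta_m\rangle+\varepsilon^2\big)\Big).
$$

Next consider the update of $\nu$. Since $\partial_t\psi=-u\cdot\partial_ty$, it changes $H$ by

$$
M\sum_m\int_t^{t+\tau}\partial_ty_m\cdot\big(\langle U_m\rangle_{t+\tau}-u_m\big)\,dt'
=a^2\sum_m\partial_ty_m\cdot\langle U_m-u_m\rangle+O\Big(a^2\sum_m\big(\langle\vartheta_m\rangle+\varepsilon^2\big)\Big). \tag{23}
$$

Here we used $M\tau=a^2$, $\tau\le1/M\le\varepsilon^2$, and $|U_m-u_m|\le1+\vartheta_m$.

The two terms linear in $U_m-u_m$ cancel. We multiply by $a/M$ and use (19), which gives $a\sum_m\langle\vartheta_m\rangle\le C(h+C/M)$. For a suitable constant $C_0$, the quantity $h+C_0\varepsilon^2$ is non-negative and

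$$
h(t+\tau)-h(t)+\frac{\tau}{2}\sum_ma\,\frac{\mathcal D_m}{a^2}\le C\tau\left[h(t)+C_0\varepsilon^2\right].
$$

Gronwall's inequality now gives

$$
\sup_{t\le t_*}\Big(|h|+a\sum_m\langle\vartheta_m\rangle+a\sum_mr_m^2\Big)+\|\mathcal D/a^2\|_1\le C\varepsilon^2. \tag{24}
$$

The bound on the densities in (17a) follows from $|U_m-u_m|\le\varepsilon+\vartheta_m/\varepsilon$. For the entropy, (16) gives the identity

$$
\frac{S_m}{M}-s(u_m,x_m)=y_m\cdot\langle U_m-u_m\rangle-\frac{H_m}{M}+\frac{d\ln M}{2M}.
$$

By (19), $\sum_m|H_m|\le H+CN$. Together with (24), this completes the proof of (17a).

### D. Currents and irreversible entropy production

Divide (21c) by $a$, square it, and sum. With (24) this proves (17b).

For the entropy production, (13) gives

$$
\frac{\Delta_iS_m}{a^2}=\frac{X_m}{a}\cdot\frac{J_m}{a}-\frac{\Delta H_m}{a^2}.
$$

By (17b), the first term equals $\sigma$ up to $O(\varepsilon)$ in the norm $\|\cdot\|_1$. It remains to show that $\|\Delta H/a^2\|_1\le C\varepsilon$. We combine a local upper bound with a global lower bound.

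Equations (21a) and (21b) give $\Delta H_m\le Ca\sqrt{\mathcal D_m}$. By the Cauchy–Schwarz inequality and (24), the positive part satisfies

$$
\|(\Delta H)_+/a^2\|_1\le C\varepsilon.
$$

The signed sum $\sum_t\tau\sum_ma\,\Delta H_m/a^2$ is the total change of $h$ minus the contribution of the updates (23). By (24) and (17a), it is $O(\varepsilon)$.

Since $|z|=2z_+-z$, these two bounds give $\|\Delta H/a^2\|_1\le C\varepsilon$. This proves (17c) and completes the proof of Theorem 1. ∎

## VI. Consistency with Thermodynamics

### A. The local entropy balance

The entropy flux into a bulk thermostat is the defect in the local balance,

$$
\Phi_m^{\rm(thermostat)}=\frac{S_m(t+\tau)-S_m(t)}{M\tau}+\frac{J^{(s)}_m-J^{(s)}_{m-1}}{a^2}-\frac{\Delta_iS_m}{a^2}. \tag{25}
$$

Multiply it by a smooth test function supported in $(0,1)\times(0,t_*)$ and sum by parts in $t$ and $m$. By (17) and (2), the result is $O(\varepsilon)$. In the limit there is no flux into a bulk thermostat, and no parameter had to be tuned to achieve this.

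### B. Joule heating and thermal diffusion

Consider the ideal gas of [1],

$$
s=-n\ln\left(nT^{-\gamma}\right),\qquad u_2=\gamma nT+e\phi(x)\,n. \tag{26}
$$

We choose the zero of the potential so that $e\phi\ge0$. For $\mathcal U_x$ we take the image of a fixed rectangle in the variables $(n,\gamma nT)$.

In these variables the Hessian of $s$ has negative diagonal entries and determinant $1/(\gamma n^2T^2)$, so (H1) holds. The electrochemical potential is $\mu=T(1+\gamma-s/n)+e\phi$.

Let $D>0$, $\lambda>0$ and $k$ be arbitrary smooth functions of $(n,T,x)$. In (4), put

$$
\sigma_{el}=\frac{e^2nD}{T},\qquad e\alpha=\frac sn-1+k,\qquad \Pi=\alpha T.
$$

The chain is then time reversible. With $E=-\partial_x\phi$, its limit equations are

$$
\begin{aligned}
\partial_tn&=-\partial_xj_1,\qquad j_1=\frac{eDE}{T}\,n-D\,\partial_xn-k\,\frac{nD}{T}\,\partial_xT,\\
\partial_t(\gamma nT)&=-\partial_x\left[(\gamma+k)Tj_1-\lambda\,\partial_xT\right]+eEj_1,
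\end{aligned} \tag{27}
$$

and its entropy production is

$$
\sigma=\frac{j_1^2}{nD}+\lambda\left(\frac{\partial_xT}{T}\right)^2.
$$

For $k=0$, constant $D$ and $\lambda=\gamma nD$, these are the equations of [1]. The heat source that was fixed there as $q^*=eDEj_1/(\lambda T)$ is the term $eEj_1$ in (27), divided by $\gamma nT$. Here it follows from energy conservation.

Neither $k=0$ nor the Wiedemann–Franz law is required. In particular, a volume-preserving map does reproduce transport in an external field with the correct entropy balance. This answers the question of [1] for maps on the many-body phase space.

### C. Onsager relations

Every symmetric $L$ obeying (H2) is realized by a time-reversible map. For general $L$, reversing a loop replaces its matrix by $\sum_kz_kv_{k+1}^{\mathsf T}$. This equals $\Lambda_\omega^{\mathsf T}$, because

$$
\sum_k\left(v_{k+1}v_{k+1}^{\mathsf T}-v_kv_k^{\mathsf T}\right)=0.
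$$

The time-reversed gates therefore realize $L^{\mathsf T}$, which is the Onsager–Casimir relation.

Since $\Delta_iS_m\ge0$ exactly, no chain of this kind can have $\sigma<0$ in the limit. Apart from the degenerate case, condition (H2) is thus also necessary.

For thermoelectricity, the whole region (5) is attained. Benenti, Saito and Casati [18] studied efficiency under this constraint, and stronger bounds hold for non-interacting three-terminal conductors [19]. Theorem 1 shows that locality, the conservation laws and Liouville's theorem alone imply no stronger bound.

## VII. Steady States and Thermostatting

Theorem 1 concerns finite times and ensembles that start near local equilibrium. Both restrictions can be dropped for moderate driving. For a quantity $A_m(t)$, define the long-time average

$$
[A]=\limsup_{t_*\to\infty}\frac1{t_*}\sum_{t<t_*}\tau\sum_ma\,A_m(t).
$$

**Theorem 2.** *There are constants $j_*>0$ and $C$, depending only on the material and on $\delta$, with the following property. Let $u(x)$ be a regular stationary solution with $|j|\le j_*$, and put $\varepsilon=N^{-1}+M^{-1/2}$. For every initial distribution of macrostates with finite mean charges,*

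$$
\begin{aligned}
\Big[\big\langle\min(1,|U-u|^2)\big\rangle+|J/a-j|^2+|J^{(s)}/a-j^{(s)}|^2\Big]&\le C\varepsilon^2,\\
\Big[\,|\Delta_iS/a^2-\sigma|\,\Big]&\le C\varepsilon.
\end{aligned} \tag{28}
$$

Such solutions exist for all $y_R$ near $y_L$ whenever the equilibrium profile $y\equiv y_L$ is regular with a margin larger than $\delta$. To see this, integrate $\partial_xy=L^{-1}j$ from $y(0)=y_L$ with constant $j$. The derivative of $y(1)$ with respect to $j$ at $j=0$ is $\int_0^1L^{-1}dx$. It is invertible by (H2), so the inverse function theorem applies.

*Proof.* The current $j$ is constant and $\partial_xy=L^{-1}j$. For $|j|\le1$, the derivative $\partial_xu$ is therefore bounded by a constant of the material, and $G\le C|j|$. The constants in Lemma 2 and in (22) then depend only on the material and on $\delta$.

Appendix C proves that in every time step

$$
\sum_mr_m^2\le C\Big(N\varepsilon^2+N^2\sum_m\mathcal D_m\Big). \tag{29}
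$$

The first sum in (22) telescopes to zero, and $\nu$ does not depend on time. Inserting (29) in (22) and choosing $j_*$ small enough, we find

$$
H(t+\tau)-H(t)\le-\frac14\sum_m\mathcal D_m+Ca\varepsilon^2.
$$

Initially $H$ is finite, and by (19) it stays above $-CN$. Averaging over time gives $[\mathcal D/a^2]\le C\varepsilon^2$. Equation (29) then gives $[r^2]\le C\varepsilon^2$, and (21c) completes the first line of (28).

As in Sect. V D, we have $[(\Delta H)_+/a^2]\le C\varepsilon$. Because $H$ is bounded below, $[-\Delta H/a^2]\le0$. Hence $[|\Delta H|/a^2]\le C\varepsilon$, and (13) gives the second line. ∎

A thermostatted description appears if the reservoir counters are discarded and the two boundary rectangles are rescaled to unit height. The left boundary gate then has the Jacobian $\exp[-y_L\cdot(Q_0'-Q_0)]$, and the right one behaves in the same way. Phase-space contraction equals the entropy delivered to the reservoirs, and it occurs only at the two ends.

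## VIII. Discussion

We have shown that the following statements hold in one family of deterministic maps.

(A) Every stable equation of state and every Onsager matrix with positive definite entropy production is realized, for any number of conserved quantities.

(B) The dynamics preserves volume and needs no source terms. It is time reversible when $L$ is symmetric.

(C) The entropy density, the entropy current and the entropy production converge separately. The production is non-negative for every gate and converges in $L^1$ in space and time.

(D) The error is of order $N^{-1}+M^{-1/2}$. For a fixed cell capacity $M$, it stays of order $M^{-1/2}$ however long the chain is made.

(E) Below a threshold of driving that does not depend on $N$ or $M$, the thermodynamic steady state is reached in the time average from any initial macrostate.

The results also have limits. They concern one space dimension and smooth solutions, whereas the scalar results of [8,10] cover weak solutions. Exact agreement with the prescribed coefficients requires $M\to\infty$, although arbitrarily slowly. The map is piecewise affine and designed for the purpose, so it does not derive transport from Newtonian forces, which is the aim of [7]. Finally, Theorem 2 does not cover strong stationary driving, where the macroscopic equations themselves need not have a unique attracting steady state.

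## Appendix A: Details of the Construction

### 1. Continuation of the entropy

Choose $\rho>0$ so small that $s$ is smooth and strongly concave in $u$ on the closed $\rho$-neighbourhood of every $\mathcal U_x$. Let $s_1(\cdot,x)$ be the minimum of the tangent planes of $s(\cdot,x)$ at the points of this convex neighbourhood. It is concave and uniformly Lipschitz on $\mathbb R^d$, and it equals $s$ on the neighbourhood.

Let $s_2$ be a mollification of $s_1$ in $u$. It is concave, with bounded derivatives of orders one to three. As the mollification scale shrinks, $s_2\to s$ in $C^2$ on the $\rho/2$-neighbourhood, uniformly in $x$.

Take cutoffs $\zeta_x(u)$ that equal $1$ on $\mathcal U_x$, are supported in the $\rho/2$-neighbourhood, and have uniformly bounded derivatives. For a small enough scale, $s_2+\zeta_x(s-s_2)$ is concave.

Let $u_{\min}>0$ be the smallest density coordinate occurring in $\mathcal U$. For large $C_1$, the function

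$$
\hat s=s_2+\zeta_x(s-s_2)-C_1\sum_i(u_{\min}-u_i)_+^4
$$

has the three properties stated in Sect. III A.

### 2. Proof of Lemma 1

Write $L=L_s+L_a$ for the symmetric and antisymmetric parts. Choose $\kappa_0>0$ with $L_s\ge3\kappa_0\mathbb 1$ on $\mathcal U$.

For $i\ne j$, consider the square loop that takes $\ell$ unit steps in each of the directions $\mathbf e_i,\mathbf e_j,-\mathbf e_i,-\mathbf e_j$ in turn. By (7), its matrix is

$$
\ell\left(\mathbf e_i\mathbf e_i^{\mathsf T}+\mathbf e_j\mathbf e_j^{\mathsf T}\right)+\ell^2\left(\mathbf e_i\mathbf e_j^{\mathsf T}-\mathbf e_j\mathbf e_i^{\mathsf T}\right).
$$

Give it the weight $(L_{a,ij})_+/\ell^2$. The sum over ordered pairs equals $L_a$ plus a diagonal matrix with entries $\sum_j|L_{a,ij}|/\ell$. For large $\ell$, these entries are at most $\kappa_0$.

Give the loops $(0,\mathbf e_i,0)$ the weight $\kappa_0$. What remains of $L$ is a Lipschitz function with values in a compact set of positive definite symmetric matrices. We decompose it as in [16].

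Choose vectors $z_\beta$ such that the matrices $z_\beta z_\beta^{\mathsf T}$ form a basis of the symmetric matrices. Their sum is positive definite. After a linear transformation of the $z_\beta$, the sum equals any given positive definite matrix.

Now perturb the $z_\beta$ to rational vectors and clear denominators. The matrices $z_\beta z_\beta^{\mathsf T}$ still form a basis, and all matrices near the given one have positive coordinates in it.

Finitely many such neighbourhoods cover the compact set. A smooth partition of unity then gives non-negative Lipschitz weights for finitely many two-step loops. Finally, extend each non-constant weight from $\mathcal U$ as a Lipschitz function and truncate it to its original range. ∎

### 3. Formal definition of a gate

Let a label $\alpha$ specify the charges and internal states of the two cells of bond $m$, and order the labels lexicographically. Let $b(\alpha)$ be the height of the rectangle and $n(\alpha)$ the number of labels with the same charges. Then $n\,b=\pi_m$.

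For labels $\alpha,\beta$ with charges $Q,Q'$, put $\hat P_{\alpha\beta}=P_m(Q,Q')/n(\beta)$. We have

$$
\sum_\beta\hat P_{\alpha\beta}=1,\qquad \sum_\alpha b(\alpha)\hat P_{\alpha\beta}=b(\beta).
$$

The second identity is $\pi_mP_m=\pi_m$. The gate sends $(\alpha,q,p)$ to $(\beta,q',p')$, where $\beta$ and $q'\in[0,1)$ are determined by the first of the equations

$$
q=\sum_{\beta'<\beta}\hat P_{\alpha\beta'}+\hat P_{\alpha\beta}\,q',\qquad p'=\sum_{\alpha'<\alpha}b(\alpha')\hat P_{\alpha'\beta}+\hat P_{\alpha\beta}\,p. \tag{A1}
$$

All other variables are unchanged. By the two identities, this is a bijection, and its Jacobian is one.

In terms of $p/b$, the second equation of (A1) has the same form as the first, with $\alpha$ and $\beta$ exchanged and $\hat P$ replaced by

$$
\hat P^*_{\beta\alpha}=\frac{b(\alpha)\hat P_{\alpha\beta}}{b(\beta)}.
$$

These are the probabilities obtained by reversing every flow in (9). Hence $\Theta B_m^{-1}\Theta$ is the gate with reversed loops.

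## Appendix B: Estimates for a Single Gate

Throughout, $v$ denotes a lattice vector of bounded length.

### 1. Static estimates

Since $\hat s\ge1$, rounding changes $\ln W_m$ by at most $e^{-M}$. Put

$$
\chi_m=y_m-\partial_u\hat s(U_m,x_m),\qquad |\chi_m|\le C\min(1,|U_m-u_m|).
$$

For $Q_m$ and $Q_m+v$ in the orthant, Taylor's formula gives

$$
\ln W_m(Q_m+v)-\ln W_m(Q_m)=v\cdot(y_m-\chi_m)+O(1/M). \tag{B1}
$$

For a reservoir this holds exactly, with $\chi=0$. We will use three consequences.

- If $Q$ and $Q^v$ are admissible, then $\pi_m(Q^v)/\pi_m(Q)$ and $\nu(Q^v)/\nu(Q)$ lie in $[c,C]$ and equal $1+O(\eta_m)$. Also $\eta_m(Q^v)\le C\eta_m(Q)$.
- If $Q^v$ is not admissible, some density is $O(1/M)$ while the solution stays above $u_{\min}$. Hence $\eta_m(Q)\ge c$.
- In both cases, therefore, $\tilde\kappa_\omega(Q)=\kappa_\omega(u_m,x_m)+O(\eta_m)$.

Equation (B1) also gives

$$
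1+\xi_{m,i}=\begin{cases}\exp\left[\chi_{m,i}+O(1/M)\right],&Q_{m,i}\ge1,\\0,&Q_{m,i}=0.\end{cases} \tag{B2}
$$

Expanding $\chi_m$ about $u_m$ proves (20) for $|U_m-u_m|<u_{\min}/2$. For larger deviations, (20) holds because $\xi_m$ is bounded.

Next let

$$
I_m=s(u_m,x_m)+y_m\cdot(U_m-u_m)-\hat s(U_m,x_m).
$$

Then

$$
\nu_m=M^{-d/2}e^{-MI_m+O(1)},\qquad c\,\vartheta_m\le I_m\le C\,\vartheta_m. \tag{B3}
$$

The lower bound holds in the ball of radius $\delta$ by (H1), and outside it by convexity of $I_m$. The upper bound follows from the bounds on the derivatives of $\hat s$.

For any $c>0$ we have $\sum_{Q_m}e^{-cM\vartheta_m}\le CM^{d/2}$. Hence $\sum\nu_me^{cM\vartheta_m}\le C$ for small $c$. Conversely, the lattice points within a distance $C\sqrt M$ of $Mu_m$ give $\sum\nu_m\ge c$.

Jensen's inequality applied to $\langle\ln(\nu_me^{cM\vartheta_m}/\varrho_m)\rangle$ proves the first part of (19). The second part is the subadditivity of entropy.

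### 2. Control of differences

We have $P_m(Q,Q)\ge1/2$, and $P_m(Q,Q^{\mathbf e_i})\ge c$ whenever $Q^{\mathbf e_i}$ is admissible. So (15) gives

$$
\sum\nu\,(\sqrt g-\sqrt f)^2\le2\mathcal D_m,\qquad \sum\nu(Q)\left[\sqrt{g(Q^{\mathbf e_i})}-\sqrt{f(Q)}\right]^2\le C\mathcal D_m.
$$

Here and below, sums are restricted to admissible states. The first bound and the Cauchy–Schwarz inequality prove (21d).

Join $0$ to $v$ by a path of unit steps that is monotone in every coordinate. If $Q$ and $Q^v$ are admissible, so are all the intermediate states. The triangle inequality and the bounds on the ratios of $\nu$ then give

$$
\sum\nu(Q)\left[\sqrt{g(Q^v)}-\sqrt{g(Q)}\right]^2\le C\mathcal D_m,
$$

and the same bound for $f$. Another use of the Cauchy–Schwarz inequality yields

$$
\sum\nu\,|f(Q^v)-f(Q)|+\sum\nu\,|g(Q^v)-g(Q)|\le C\sqrt{\mathcal D_m}, \tag{B4}
$$

$$
\sum\nu\,\eta_m\,|g(Q^v)-g(Q)|\le Cr_m\sqrt{\mathcal D_m}. \tag{B5}
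$$

### 3. Replacement by a gradient

The weight $1+\xi_{m,i}$ vanishes exactly when $Q^{\mathbf e_i}$ is not admissible. Changing the summation variable from $Q$ to $Q^{\mathbf e_i}$ gives, for every function $A$ with $\sum\nu|A|<\infty$,

$$
\sum_Q\nu\,(1+\xi_{m,i})\left[A(Q^{\mathbf e_i})-A(Q)\right]=\sum_Q\nu\,(\xi_{m+1,i}-\xi_{m,i})\,A. \tag{B6}
$$

This includes the two boundary bonds, because $\xi_0=\xi_N=0$. Taking $A=g$ and using (B4) proves (21b).

**Lemma 3.** *Let $w(Q)$ vanish whenever $Q^v$ is not admissible. Suppose that $w=\bar w+O(\eta_m)$ for a bounded constant $\bar w$. Then*

$$
\sum_Q\nu\,w\,[g(Q^v)-g(Q)]=\bar w\;v\cdot\langle\xi_{m+1}-\xi_m\rangle'+O\big(r_m\sqrt{\mathcal D_m}\big).
$$

*Proof.* First let $v=\mathbf e_i$. Write

$$
w=\bar w\,(1+\xi_{m,i})+O(\eta_m).
$$

The remainder also vanishes when $Q^{\mathbf e_i}$ is not admissible. Apply (B6) to the first term and (B5) to the second.

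For general $v$, telescope the difference along a monotone path. Each step joins two states $R$ and $R^{\mathbf e_i}$, where $R$ is a fixed bounded shift of $Q$. Its contribution is

$$
\pm\sum_R\nu(R)\,w_1(R)\left[g(R^{\mathbf e_i})-g(R)\right],\qquad w_1(R)=w(Q)\frac{\nu(Q)}{\nu(R)}.
$$

The sign is the direction of the step, and $w_1=0$ if $Q$ is not admissible. By the static estimates, $w_1$ satisfies the hypothesis for $\mathbf e_i$ with the same $\bar w$. Apply the first case to each step. The signed unit vectors add up to $v$. ∎

### 4. Proof of (21a) and (21c)

Insert the flows (12) into (15). Differences of $g$ sum to zero around a loop, so $e^{-X_m\cdot v_k}$ can be replaced by $e^{-X_m\cdot v_k}-1$. Thus

$$
F_m=\sum_{\omega,k}\sum_R\nu(R)\,w_{\omega k}(R)\left[g(R^{v_{k+1}})-g(R^{v_k})\right],
$$

where

$$
w_{\omega k}=\tilde\kappa_\omega\left(e^{-X_m\cdot v_k}-1\right)=-a\,\kappa_\omega(u_m,x_m)\;v_k\cdot\partial_xy+O(aG\eta_m). \tag{B7}
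$$

These weights vanish unless the whole loop is admissible. If $G=0$, they vanish identically and (21a) is immediate.

Otherwise, write the bracket as $[g(R^{v_{k+1}})-g(R)]-[g(R^{v_k})-g(R)]$ and apply Lemma 3 to $w_{\omega k}/(aG)$ in each term. By (7) and (8),

$$
-\sum_{\omega,k}\kappa_\omega\,(v_k\cdot\partial_xy)\,z_k=L\,\partial_xy=j_m. \tag{B8}
$$

Therefore

$$
F_m=a\,j_m\cdot\langle\xi_{m+1}-\xi_m\rangle'+O\big(aGr_m\sqrt{\mathcal D_m}\big).
$$

With (14), this proves (21a).

Finally, let $A$ be either $Q_{m+1,i}$ or $\ln W_{m+1}$. By (B1), its increment along step $k$ of a loop is $\beta\cdot z_k+O(\eta_m)$, with $\beta=\mathbf e_i$ or $\beta=y_m$ respectively. By (12), its mean change under the gate is

$$
\sum_{\omega,k}\sum_R\nu(R)\,\tilde\kappa_\omega(R)\,e^{-X_m\cdot v_k}f(R^{v_k})\left[A(R^{v_{k+1}})-A(R^{v_k})\right].
$$

Replacing $f(R^{v_k})$ by $f(R)$ costs $O(\sqrt{\mathcal D_m})$, by (B4). The increments of $A$ sum to zero around each loop, so we can again subtract $1$ from the exponential. Equations (B7) and (B8) then give $a\,\beta\cdot j_m+O(ar_m)$. This proves (21c) and completes the proof of Lemma 2. ∎

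## Appendix C: Control of the Bulk by the Reservoirs

We prove (29). Fix a bulk cell $m$ and put

$$
d_m^2=\big\langle\min(1,|U_m-u_m|^2)\big\rangle.
$$

Unprimed averages are taken at the start of the step.

Concavity of $\hat s$ and (H1) give $|\chi_m|\ge c\min(1,|U_m-u_m|)$. For $Q_{m,i}\ge1$, Eq. (B2) and the boundedness of $\chi_m$ imply

$$
\xi_{m,i}\,\chi_{m,i}\ge c\,\chi_{m,i}^2-C/M.
$$

The same inequality holds for $Q_{m,i}=0$. There $\xi_{m,i}=-1$, and $\chi_{m,i}<0$ by the third property of $\hat s$. Consequently

$$
d_m^2\le C\,\langle\xi_m\cdot\chi_m\rangle+C/M. \tag{C1}
$$

For a bond $k\le m-1$, apply (B6) just after gate $k$, with $A=g\,\chi_{m,i}$. A transfer across this bond leaves $\chi_m$ unchanged if $k<m-1$, and changes it by $O(1/M)$ if $k=m-1$. Moreover, $\langle\chi_m^2\rangle\le Cr_m^2$ at every stage of the step. The Cauchy–Schwarz argument used for (B5) gives

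$$
\big|\langle(\xi_{k+1}-\xi_k)\cdot\chi_m\rangle'\big|\le Cr_m\sqrt{\mathcal D_k}+\frac CM\,\mathbf 1_{k=m-1}.
$$

We now refer this average to the start of the step. The observable is affected only by the gates $k-1$, $k$, $k+1$, $m-1$ and $m$. By (21d), each such gate $l$ changes its mean by at most $Cr_m\sqrt{\mathcal D_l}$.

Summing over $k=0,\dots,m-1$ and using $\xi_0=0$, we obtain

$$
|\langle\xi_m\cdot\chi_m\rangle|\le Cr_mY_m+\frac CM,\qquad Y_m=\sum_k\sqrt{\mathcal D_k}+N\left(\sqrt{\mathcal D_{m-1}}+\sqrt{\mathcal D_m}\right).
$$

The Cauchy–Schwarz inequality gives $\sum_mY_m^2\le CN^2\sum_m\mathcal D_m$. Also $r_m^2\le C(\varepsilon^2+d_m^2+d_{m+1}^2)$, where $d_0=d_N=0$. With (C1), these bounds yield

$$
\sum_mr_m^2\le CN\varepsilon^2+CN\Big(\sum_mr_m^2\Big)^{1/2}\Big(\sum_m\mathcal D_m\Big)^{1/2}.
$$

Young's inequality now gives (29). ∎
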